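# The Lazarsfeld–Rao theorem for triads: the exact class of base rings

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction

0. Notation and preliminaries
1. Primitive rings and admissible functions
2. The Lazarsfeld–Rao theorem without deformation
3. Comparison of the minimal families
4. Construction of counterexamples over a non-primitive ring

## Introduction

We study the structure of a biliaison class of families of space curves, and the way this structure depends on the ring of parameters.

Over an algebraically closed field the structure is known. A class contains minimal curves, and its other members arise from them by ascending biliaisons and a deformation ([LR], [MDP], [BBM]). Strano [S] showed that the deformation can be dispensed with. Hartshorne [H] generalized this to other ambient schemes and proved that any two minimal curves are joined by biliaisons of height zero.

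For families, Hartshorne, Martin-Deschamps and Perrin replace the Rao module by a class of *triads*. Their structure theorem ([HMDP3] 3.11, resting on [HMDP1] and [HMDP2]) assumes that the base ring $A$ is **local with infinite residue field**. It computes an integer $h_0$ from a function $q$ and shows that the shifts occurring in the class are the integers $h\ge h_0$. It also shows that every family comes from a minimal one by biliaisons **followed by a deformation**. For a finite residue field they allow an étale extension of $A$ ([HMDP3] 3.14). This leaves three questions:

1) Can the deformation be removed, as it can over a field?

2) Must $A$ be local?

3) Must the residue field be infinite?

We answer all three by finding the exact class of rings over which each form of the theorem holds.

Call $A$ **primitive** if every polynomial of $A[x]$ whose coefficients generate the unit ideal takes an invertible value on $A$. This condition comes from algebraic $K$-theory ([vdK], [MW]). A local or semilocal ring is primitive exactly when its residue fields are infinite. The Nagata ring $A(x)$ of any ring is primitive.

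Here is why the condition appears. Constructing a family means choosing sections of a vector bundle that are independent in codimension one on every fibre. Suppose that the sections chosen so far already span everything available along the planes of a binary form $\Phi(X,Y)$. Suppose also that the next section must contribute a linear form $\lambda X+\mu Y$ in a new direction. This form must divide $\Phi$ on no fibre, so $\Phi(\mu,-\lambda)$ must be a unit. We shall produce classes in which this obstruction occurs as many times as we please.

Let us describe the results. We leave aside the trivial class, for which the shift has no meaning.

In §1 we extend the definition of $q$ and $h_0$ to every noetherian ring with connected spectrum. In §2 we prove the structure theorem.

**Theorem 2.5 (abridged).** *Let $A$ be primitive. The shifts in a nontrivial class are exactly the integers $h\geq h_0$. Every family of shift $h$ is obtained from a minimal family by $h-h_0$ elementary biliaisons of height one, with no deformation.*

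The full statement also lists all the postulations that occur. In §3 we decide when the starting family can be prescribed.

**Theorem 3.1 (abridged).** *Let $A$ be primitive. The minimal families of every nontrivial class are joined by elementary biliaisons of height zero if and only if $A$ is a principal ideal domain.*

In §4 we show that over any other ring the theorem fails, by an arbitrarily large margin.

**Theorem 4.1 (abridged).** *Let $A$ be non-primitive and let $b\geq1$. There is a class whose least shift is $h_0+3b+2$ and whose minimal families have at least $3b+2$ different degrees. It contains a family of shift $h_0+4b+2$ that admits no descending biliaison, even after deformation.*

Thus the Lazarsfeld–Rao theorem **characterizes** primitive rings (Theorem 4.6). In particular it is false for curves over every finite field, and for families over $\mathbf Z$ or $\mathbf C[z]$.

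The arguments of §2, and of the first half of §3, adapt to families the exchanges of sections used in [H] §2, which draw in turn on [BBM] and [HMDP2]. The invariants $\alpha,\beta,q$ come from [MDP] and [HMDP2]. What is added here is the removal of the deformation for families, the passage to non-local rings, and the two converses.

## 0. Notation and preliminaries

### a) Sheaves and curves

Throughout, $A$ is a nonzero noetherian ring with connected spectrum, $R=A[X,Y,Z,T]$, and $\mathcal O$ is the structure sheaf of $\mathbf P^3_A$. The letter $t$ denotes a closed point of $\operatorname{Spec}A$, and $k_t$ an algebraic closure of its residue field. A subscript $t$ means base change to $k_t$, and we call the result a *fibre*. A *section of degree $n$* of $\mathcal F$ is an element of $H^0\mathcal F(n)$.

A polynomial or a form is *primitive* if its coefficients generate the unit ideal, that is, if it is nonzero on every fibre.

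A *dissociated* sheaf is a finite sum $\mathcal P=\bigoplus_n P_n\otimes_A\mathcal O(-n)$, with the $P_n$ projective of finite type. We write $\mathcal P_{\le n}$ for the sum of the terms of index at most $n$, and $\mathcal P^\sharp(n)$ for its rank. Morphisms of dissociated sheaves respect this filtration.

A *family of curves* is a closed subscheme $\mathcal C\subset\mathbf P^3_A$, flat over $A$, whose fibres are nonempty, of pure dimension one and locally Cohen–Macaulay. We say that $\mathcal C'$ is obtained from $\mathcal C$ by an *elementary biliaison of height $e$* if both lie on an $A$-flat surface $\mathcal Q$ and
$$\mathcal J_{\mathcal C'/\mathcal Q}\simeq\mathcal J_{\mathcal C/\mathcal Q}(-e).$$
The biliaison is *ascending* if $e\ge0$ and *descending* if $e<0$. All biliaisons are performed over $A$ itself, without localizing.

### b) Triads and resolutions of type N

A triad is a three-term complex of graded $R$-modules subject to flatness and finiteness conditions. To a family $\mathcal C$ is attached a class $\mathcal T(\mathcal C)$ of triads modulo pseudo-isomorphism ([HMDP3] 1.10, 1.11, 3.6). We use these notions only through the following dictionary. A locally free sheaf $\mathcal N$ is *extraverted* if $H^1_*\mathcal N^\vee=0$.

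**Proposition 0.1** ([HMDP3] 1.14, 2.5, 2.13, 2.14, 3.6 and [HMDP1] 2.4, 2.10, 2.13, 2.18).

*1) Classes of triads correspond bijectively to extraverted locally free sheaves, taken up to isomorphism and addition of dissociated summands.*

*2) If $\mathcal T$ corresponds to $\mathcal N$, then $\mathcal T(\mathcal C)=\mathcal T(-h)$ if and only if there is an exact sequence*
$$0\to\mathcal P\xrightarrow{u}\mathcal N\oplus\mathcal L\to\mathcal J_{\mathcal C}(h)\to0\tag{1}$$
*with $\mathcal P$ and $\mathcal L$ dissociated.*

*3) If $\mathcal C'$ is obtained from $\mathcal C$ by an elementary biliaison of height $e$, then $\mathcal T(\mathcal C')=\mathcal T(\mathcal C)(-e)$.*

In case 2) we say that $\mathcal C$ *belongs to the class, with shift $h$*, and we regard $h$ as part of the data. A family is *minimal* if its shift is the least possible.

The class is *trivial* if $\mathcal N$ is dissociated. By the graded Nakayama lemma, this means that $H^0_*\mathcal N$ is projective over $R$. Note also that the kernel of a surjection of dissociated sheaves is extraverted, as one sees by dualizing.

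For a family with resolution (1), put
$$p_{\mathcal C}=\mathcal P^\sharp-\mathcal L^\sharp .$$
Write $\partial p(n)=p(n)-p(n-1)$. On any fibre,
$$p_{\mathcal C}(n)=\partial^3\big(h^0\mathcal N_t(n)-h^0\mathcal J_{\mathcal C_t}(n+h)\big).\tag{2}$$
So, once $\mathcal N$ is fixed, $p_{\mathcal C}$ does not depend on the resolution, and it encodes the postulation. Chern characters give the shift and the degree:
$$h=\deg\mathcal N+\sum_n n\,\partial p_{\mathcal C}(n),\qquad 
d=\frac12\Big(h^2+\sum_n n^2\,\partial p_{\mathcal C}(n)\Big)-\operatorname{ch}_2\mathcal N_t .\tag{3}$$
In particular, two families of the class satisfy
$$h'-h=\sum_n\big(p_{\mathcal C}(n)-p_{\mathcal C'}(n)\big).\tag{4}$$

**Remark 0.2.** By (2), an ascending biliaison of height $e$ on a surface of degree $s$ subtracts from $p_{\mathcal C}$ the indicator function of $[s-h-e,\,s-h-1]$. By *deformation* we mean, as in [HMDP3] 3.11, a deformation with uniform cohomology and constant triad. It preserves the shift and the postulation of the fibres, hence also $p_{\mathcal C}$.

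### c) Regular morphisms

A morphism $u:\mathcal P\to\mathcal E$ of locally free sheaves is **regular** if, on every fibre, it is injective as a map of vector bundles outside a closed set of dimension at most $1$.

This is an open condition on the base, by properness and semicontinuity of fibre dimension. It therefore holds over the non-closed points as well. The restriction of a regular morphism to a direct summand is regular. A regular morphism between sheaves of equal rank is an isomorphism. The morphism $u$ in (1) is regular, since (1) stays exact on the fibres.

**Lemma 0.3.** *Let $u:\mathcal P\to\mathcal E$ be regular, with $\mathcal P$ dissociated and $\mathcal E$ not dissociated. Suppose that $\operatorname{rk}\mathcal E=\operatorname{rk}\mathcal P+1$ and $\det\mathcal E\otimes\det\mathcal P^\vee\simeq\mathcal O(h)$. Then $s\mapsto\det(u,s)$ identifies $\operatorname{Coker}u$ with $\mathcal J_{\mathcal C}(h)$ for a family of curves $\mathcal C$. This identification is unique up to a unit.*

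**Proof.** By the Hilbert–Burch theorem ([E] 20.15), the complex $0\to\mathcal P\to\mathcal E\to\mathcal O(h)$ is exact on each fibre. Its cokernel there is zero or Cohen–Macaulay of codimension two. By the local flatness criterion the complex is exact, with flat cokernel $\mathcal O_{\mathcal C}(h)$.

If one fibre of $\mathcal C$ were empty, all would be. Then $\mathcal E$ would be an extension of $\mathcal O(h)$ by $\mathcal P$, hence dissociated. Uniqueness follows from $\mathcal Hom(\mathcal J_{\mathcal C},\mathcal O)=\mathcal O$. ∎

**Lemma 0.4** (Exchange of a column, cf. [H] 2.5). *Let $v:\mathcal P\to\mathcal E$ be a morphism, and let $s,s'$ be sections of $\mathcal E$ of degrees $n,n'$. Suppose that $(v,s)$ and $(v,s')$ define families $\mathcal C$ and $\mathcal C'$ as in 0.3, and that $\det(v,s,s')$ is primitive. Then $\mathcal C'$ is obtained from $\mathcal C$ by an elementary biliaison of height $n'-n$.*

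**Proof.** The determinant defines a flat surface $\mathcal Q$ containing both families. The cokernel of $(v,s,s')$ is isomorphic both to $\mathcal J_{\mathcal C/\mathcal Q}(h)$ and to $\mathcal J_{\mathcal C'/\mathcal Q}(h')$, and $h'-h=n'-n$. ∎

## 1. Primitive rings and admissible functions

### a) Primitive rings

**Examples 1.1.**

1) A semilocal ring with infinite residue fields is primitive, by the Chinese remainder theorem.

2) The Nagata ring $A(x)$ is the localization of $A[x]$ at the primitive polynomials. It is noetherian and faithfully flat over $A$, and its maximal ideals are the extensions of those of $A$ ([N] §6). Its spectrum is connected, since its fibres over $\operatorname{Spec}A$ are irreducible. It is primitive: clear the denominators in a primitive polynomial $f(y)$, then substitute for $y$ a large power of $x$.

3) A ring with a finite residue field $k$ is not primitive, as $x^{|k|}-x$ shows. A polynomial ring $B[z]$ is not primitive, as $x(x-z)$ shows after reduction modulo a maximal ideal of $B$.

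The next lemma is a standard consequence of the definition, cf. [vdK], [MW].

**Lemma 1.2.** *Let $A$ be primitive.*

*1) Finitely many open subsets of an affine space over $A$, each meeting every closed fibre, have a common $A$-point.*

*2) Projective $A$-modules of finite type are free.*

**Proof.** 1) The fibres are irreducible, so the intersection $U$ of the open sets still meets each of them. Let $f_1,\dots,f_l$ define the complement of $U$. Their coefficients together generate $A$.

Substitute $x^{D^j}$ for the $j$-th variable, with $D$ large. This gives polynomials $g_i(x)$ with the same nonzero coefficients as the $f_i$. For $D'$ large, $\sum x^{iD'}g_i$ is primitive, so it takes a unit value at some $\xi\in A$. Then the $g_i(\xi)$ generate $A$, and $(\xi^{D^j})_j$ is a point of $U$.

2) Let $M$ have rank $r$. Apply 1) to the condition that $r$ linear combinations of given generators of $M$ form a basis. ∎

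We shall use 1) as follows. An element of a finite $A$-module is to be chosen subject to finitely many conditions. Each condition says that some morphism is regular, or that some form is primitive. After a choice of generators these are open conditions on an affine space. So **it suffices to satisfy each condition separately over each $k_t$**.

By 2), the determinant hypothesis of 0.3 is automatic over a primitive ring.

### b) Admissible functions

Here $A$ is arbitrary. Fix a nontrivial class, represented by an extraverted sheaf $\mathcal N$ of rank $\rho$.

Let $\Gamma_t$ be the image of $H^0_*\mathcal N\otimes_Ak_t$ in $H^0_*\mathcal N_t$. Let $\Gamma_t[n]$ be the submodule generated by the elements of degree at most $n$. We denote by

- $\alpha_t(n)$ the rank of $\Gamma_t[n]$;
- $\beta_t(n)$ the least dimension of the subspace that $\Gamma_t[n]$ spans in $\mathcal N_t|_\eta$, where $\eta$ runs over the points of codimension one of $\mathbf P^3_{k_t}$.

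Thus $\beta_t\le\alpha_t$. Uniformly in $t$, both equal $0$ for $n\ll0$ and $\rho$ for $n\gg0$.

**Definition 1.3.** *A function $p:\mathbf Z\to\mathbf Z$, zero for $n\ll0$, is* **admissible** *if for all $t$ and $n$:*

*a) $p(n)\le\beta_t(n)$;*

*b) if $p(n)=\alpha_t(n)$, then $\Gamma_t[n]$ is free and $p(j)=\alpha_t(j)$ for all $j\le n$.*

**Proposition-Definition 1.4.** *There is a greatest admissible function $q^\sharp$. It is zero for $n\ll0$, and is then given recursively by $q^\sharp(n)=\min_t c_t(n)$, where*
$$c_t(n)=\begin{cases}\alpha_t(n)&\text{if }\alpha_t(n)=\beta_t(n),\ \Gamma_t[n]\text{ is free, and }q^\sharp(j)=\alpha_t(j)\text{ for all }j<n,\\ \min(\alpha_t(n)-1,\beta_t(n))&\text{otherwise.}\end{cases}$$
*We put $q=\partial q^\sharp$ and $h_0=\deg\mathcal N+\sum_n nq(n)$.*

**Proof.** The recursively defined function is admissible by construction. Let $p$ be admissible, with $p(j)\le q^\sharp(j)$ for $j<n$. If $p(n)<\alpha_t(n)$, then $p(n)\le c_t(n)$ by a). If $p(n)=\alpha_t(n)$, then a) and b) put us in the first case of the formula. Hence $p(n)\le q^\sharp(n)$.

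The formula also shows that $q^\sharp$ is eventually constant, so the sum defining $h_0$ is finite. ∎

For a dissociated sheaf $\mathcal L$, put
$$V_t(n)=(\Gamma_t)_n\oplus H^0\mathcal L_t(n).$$
This is the space spanned on the fibre by the sections of degree $n$ of $\mathcal N\oplus\mathcal L$ defined over $A$.

**Proposition 1.5.** *Let $u:\mathcal P\to\mathcal N\oplus\mathcal L$ be regular, with $\mathcal P$ and $\mathcal L$ dissociated. Then $p=\mathcal P^\sharp-\mathcal L^\sharp$ is admissible. Moreover, $p(n)=\alpha_t(n)$ if and only if $V_t(n)=H^0\mathcal P_t(n)$.*

**Proof.** We have $H^0\mathcal P_t(n)\subset V_t(n)$. Comparing the spans at points of codimension one gives a). If the two spaces are equal, comparing the generic ranks gives $p(n)=\alpha_t(n)$.

Conversely, assume $p(n)=\alpha_t(n)$. The quotient $(\mathcal N\oplus\mathcal L)_t/\mathcal P_{\le n,t}$ has local projective dimension at most $1$ and is locally free in codimension one. It is therefore torsion-free. For $j\le n$, the elements of $V_t(j)$ vanish generically in this quotient, so they vanish in it. Thus
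$$H^0_*\mathcal P_{\le n,t}=\Gamma_t[n]\oplus H^0_*\mathcal L_{\le n,t}.$$
It follows that $V_t(n)=H^0\mathcal P_t(n)$ and that $\Gamma_t[n]$ is free. Taking the submodules generated in degrees at most $j$ gives $p(j)=\alpha_t(j)$. ∎

## 2. The Lazarsfeld–Rao theorem without deformation

In a), b) and c) the ring $A$ is primitive. We keep the notation of §1.

### a) Adding a section

**Lemma 2.1.** *Let $u$ and $p$ be as in 1.5, with $p\neq q^\sharp$. Let $n$ be the least integer with $p(n)<q^\sharp(n)$. Then there is a section $s$ of degree $n$ of $\mathcal N\oplus\mathcal L$ such that $(u|_{\mathcal P_{\le n}},s)$ is regular.*

**Proof.** By 1.2 it is enough to fix $t$ and find a suitable $s\in V_t(n)$.

Suppose first that $\alpha_t(n)\ge p(n)+2$. The quotient $(\mathcal N\oplus\mathcal L)_t/\mathcal P_{\le n,t}$ is a vector bundle on an open set $W$ whose complement has dimension at most $1$. Let $W_i\subset W$ be the locus where $V_t(n)$ spans a subspace of dimension exactly $i$ in this bundle.

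The generic value of $i$ is $\alpha_t(n)-p(n)\ge2$. In codimension one, $i\geq\beta_t(n)-p(n)\ge1$. Hence $\dim W_i-i\le1$ for every nonempty $W_i$. So the set of pairs $(x,s)\in W\times V_t(n)$ such that $s$ vanishes at $x$ in the quotient has dimension at most $\dim V_t(n)+1$. A general $s$ therefore vanishes in dimension at most $1$, as required.

Otherwise $\alpha_t(n)=p(n)+1=q^\sharp(n)$. By admissibility of $q^\sharp$, the module $\Gamma_t[n]$ is free, $\alpha_t(n)=\beta_t(n)$, and $p(j)=q^\sharp(j)=\alpha_t(j)$ for $j<n$. Thus
$$\mathcal D=\widetilde{\Gamma_t[n]}\oplus\mathcal L_{\le n,t}$$
is dissociated, its inclusion in $(\mathcal N\oplus\mathcal L)_t$ is regular, and it contains $\mathcal P_{\le n,t}$.

The injection $\mathcal P_{\le n-1,t}\to\mathcal D_{\le n-1}$ is an isomorphism, since both sides have the same rank and degree. On the terms of index $n$ there remains an injective constant matrix with one-dimensional cokernel. Choose $s\in H^0\mathcal D(n)=V_t(n)$ completing it to an invertible matrix. ∎

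**Proposition 2.2.** *Let $u:\mathcal P\to\mathcal N$ be regular, with $\mathcal P=\mathcal P_{\le n}$ dissociated and $\mathcal P^\sharp(j)=q^\sharp(j)$ for $j<n$. By adding columns, one can extend $u$ to a regular morphism $\mathcal P_0\to\mathcal N$ with $\mathcal P_0^\sharp=q^\sharp$. The cokernel is $\mathcal J_{\mathcal C_0}(h_0)$ for a family of curves $\mathcal C_0$.*

**Proof.** By 1.5 we have $\mathcal P^\sharp\le q^\sharp$. If the two differ, they first do so at some $n'\ge n$. Lemma 2.1 adds a column of degree $n'$, and the hypotheses then hold with $n'$ in place of $n$. The rank increases at each step, so the process stops.

For large $j$, the formula of 1.4 shows that $q^\sharp(j)$ is $\rho-1$ or $\rho$. The value $\rho$ would give $\mathcal P_0\simeq\mathcal N$, which is excluded. We conclude by 0.3 and (3). ∎

### b) Descending and ascending by one step

**Proposition 2.3.** *A family $\mathcal C$ of the class with $p_{\mathcal C}\ne q^\sharp$ admits an elementary biliaison of height $-1$.*

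**Proof.** Take a resolution (1), and take $n$ and $s$ as in 2.1. The form $f=\det(u,s)$ is primitive. Indeed, if $f_t=0$, then $s_t$ lies in $H^0\mathcal P_t(n)=H^0\mathcal P_{\le n,t}(n)$, contrary to the choice of $s$.

For $\pi\in\operatorname{Hom}(\mathcal P,\mathcal O(-n-1))$, consider
$$u_\pi=\begin{pmatrix}u&s\\ \pi&0\end{pmatrix}:\ \mathcal P\oplus\mathcal O(-n)\longrightarrow(\mathcal N\oplus\mathcal L)\oplus\mathcal O(-n-1).$$
Fix $t$. Outside the surface $f_t=0$, this is an injective map of bundles.

Let $\eta$ be a generic point of that surface. At $\eta$ the map $u$ is injective and $(u,s)$ is not. So the kernel of $(u,s)$ is spanned by a vector $(y,-1)$, and $u_\pi$ is injective at $\eta$ if and only if $\pi(y)\neq0$. By the choice of $s$, we have $y\notin\mathcal P_{\le n,t}|_\eta$. Since $(\mathcal P/\mathcal P_{\le n})^\vee(-n-1)$ is generated by global sections, $\pi(y)\ne0$ for general $\pi$ over $k_t$.

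There are finitely many points $\eta$. Hence, by 1.2, there is a $\pi$ over $A$ for which $u_\pi$ is regular. It defines a family $\mathcal C'$.

Replace the column $(s,0)$ of $u_\pi$ by the column $(0,1)$, of degree $n+1$. This gives a resolution of $\mathcal C$. The determinant formed with both columns is $\pm f$, so 0.4 applies. ∎

**Proposition 2.4.** *Let $\mathcal C$ be a family of the class, and let $n$ satisfy $p_{\mathcal C}(n)<\alpha_t(n)$ for all $t$. Then some elementary biliaison of height one subtracts $1$ from $p_{\mathcal C}(n-1)$ and leaves the other values unchanged.*

**Proof.** By 1.5 and 1.2, there is a section $s$ of degree $n$ such that $f=\det(u,s)$ is primitive. For a linear form $\ell$, consider
$$\begin{pmatrix}u&s\\0&\ell\end{pmatrix}:\ \mathcal P\oplus\mathcal O(-n)\longrightarrow(\mathcal N\oplus\mathcal L)\oplus\mathcal O(-n+1).$$
This is regular on the fibre at $t$ as soon as $\ell$ is nonzero and does not divide $f_t$. By 1.2 it can be made regular over $A$. Apply 0.4 to the columns $(0,1)$ and $(s,\ell)$. ∎

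### c) The structure theorem

**Theorem 2.5.** *Let $A$ be primitive. Consider a nontrivial class of triads, represented by an extraverted sheaf $\mathcal N$ of rank $\rho$.*

*1) There is a family $\mathcal C_0$ with a resolution*
$$0\to\bigoplus_n\mathcal O(-n)^{q(n)}\to\mathcal N\to\mathcal J_{\mathcal C_0}(h_0)\to0 .$$

*2) The functions $p_{\mathcal C}$ of the families of the class are exactly the admissible functions equal to $\rho-1$ for $n\gg0$. The shifts are exactly the integers $h\ge h_0$, and $\mathcal C$ is minimal if and only if $p_{\mathcal C}=q^\sharp$.*

*3) Every family of shift $h$ is obtained from a minimal family by $h-h_0$ elementary biliaisons of height one. Its degree and genus satisfy $d\ge d_0+h-h_0$ and $g\ge g_0$, where $d_0,g_0$ are those of $\mathcal C_0$.*

*4) Two families with the same function $p$, in particular two minimal families, are joined by a deformation over an open subset of $\mathbf A^1_A$.*

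**Proof.** For 1), apply 2.2 to $\mathcal P=0$ with $n\ll0$.

For 2), each $p_{\mathcal C}$ is admissible by 1.5, and it ends at $\rho-1$ by (1). By (4), $h\ge h_0$, with equality if and only if $p_{\mathcal C}=q^\sharp$. Applying 2.4 with $n\gg0$ produces all larger shifts.

Now let $p$ be admissible and eventually equal to $\rho-1$. Let $\mathcal C$ be a family with $p_{\mathcal C}\geq p$, for instance $\mathcal C_0$. If $p_{\mathcal C}\neq p$, let $n-1$ be the largest integer at which they differ. Then $p_{\mathcal C}(n)=p(n)<\alpha_t(n)$ for all $t$. Otherwise 1.3 b) would give $p(n-1)=\alpha_t(n-1)\ge p_{\mathcal C}(n-1)$. So 2.4 lowers $p_{\mathcal C}(n-1)$ by one, and we reach $p$ after finitely many steps.

For 3), apply 2.3 repeatedly. A biliaison of height one on a surface of degree $s$ changes $(d,g)$ into $(d+s,\ g+d+s(s-3)/2)$. This gives the inequalities.

For 4), add identity summands to the two resolutions. Since projective modules are free, they then have the same source and the same target. Call them $u$ and $u'$. The locus $U\subset\mathbf A^1_A$ where $(1-x)u+xu'$ is regular is open and contains the sections $0$ and $1$. Over $U$ we obtain a family with a resolution (1) whose terms are constant. Its triad is therefore constant, and its cohomology is constant along each fibre of $U\to\operatorname{Spec}A$. ∎

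For a local ring with infinite residue field, our $q$ and $h_0$ agree with those of [HMDP3] 3.11, since both describe the minimal family.

### d) The case of an arbitrary ring

**Corollary 2.6.** *Let $A$ be arbitrary. Every family in a nontrivial class has shift at least $h_0$. All the conclusions of 2.5 hold, with the same $q$ and $h_0$, after the base change $A\to A(x)$.*

**Proof.** By flatness, $\mathcal N$ stays extraverted and $H^0_*\mathcal N$ commutes with the base change. The class stays nontrivial, because projectivity descends. The closed points of the two rings correspond bijectively, and the invariants used in 1.4 are unchanged by a field extension. Hence $q^\sharp$ is unchanged. Apply 2.5 over $A(x)$. ∎

## 3. Comparison of the minimal families

In 2.5.3 the minimal family depends on the family to be reached. We now determine when one minimal family is enough. Fields count as principal ideal domains.

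**Theorem 3.1.** *For a primitive ring $A$, the following conditions are equivalent:*

*i) $A$ is a principal ideal domain;*

*ii) in every nontrivial class, any two minimal families are joined by elementary biliaisons of height zero;*

*iii) in every nontrivial class, every family is obtained from any prescribed minimal family by ascending elementary biliaisons.*

The equivalence of ii) and iii) follows from 2.5.3. We prove i) ⇒ ii) in a), and the converse in b).

### a) The case of a principal ideal domain

As in 2.5.4, represent two minimal families by regular morphisms $u,u':\bigoplus_{i=1}^l\mathcal O(-n_i)\to\mathcal E$, with columns $u_i$ and $u_i'$. Put $w=(1-x)u+xu'$, and consider the mixed morphisms
$$(w_1,\dots,w_i,u_{i+1},\dots,u_l),\qquad(w_1,\dots,w_i,u'_{i+1},\dots,u'_l).$$
Those of the first kind are regular for $x=0$, and those of the second kind for $x=1$. By 1.2, some $x\in A$ makes all of them regular. We are thus reduced to two families $\mathcal C,\mathcal C'$ given by $(v,s)$ and $(v,s')$, where $s$ and $s'$ have the same degree $n$.

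Let $f=\det(v,s,s')$. If $f=0$, the two morphisms have the same image, and $\mathcal C=\mathcal C'$. Otherwise write $f=\lambda f_0$, with $\lambda\in A$ nonzero and $f_0$ primitive. Since $\mathcal C$ and $\mathcal C'$ are flat, $f_0$ vanishes on both. In each of the two resolutions, $f_0$ lifts to a section of degree $n$ of $\mathcal E$.

Consequently each of the following conditions on a section $s''$ of degree $n$ can be satisfied:

- $(v,s'')$ is regular;
- $\det(v,s,s'')$ is primitive;
- $\det(v,s',s'')$ is primitive.

By 1.2 they can be satisfied together. Two applications of 0.4 then join $\mathcal C$ to $\mathcal C'$. ∎

### b) An invariant of biliaisons of height zero

Suppose that $A$ is primitive but not a principal ideal domain. There is then a closed point $t$, with maximal ideal $\mathfrak m$, such that $\mathfrak mA_{\mathfrak m}$ is not free. Otherwise $A$ would be a field or a Dedekind domain, hence principal by 1.2.2.

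Choose $a_1,\dots,a_l\in A$ generating $\mathfrak mA_{\mathfrak m}$ minimally. They satisfy a nonzero linear relation over $A$, and every such relation has its coefficients in $\mathfrak m$. Put $\mathcal N=\mathcal N_1\oplus\mathcal N_2$, where
$$\mathcal N_1=\operatorname{Ker}\big(\mathcal O(-1)^2\oplus\mathcal O(-2)^2\xrightarrow{(X,Y,Z^2,T^2)}\mathcal O\big),$$
$$\mathcal N_2=\operatorname{Ker}\big(\mathcal O(-2)^l\oplus\mathcal O(-3)^4\xrightarrow{(a_1,\dots,a_l,X,Y,Z,T)}\mathcal O(-2)\big).$$
This sheaf is extraverted. It is not dissociated, since $H^1_*\mathcal N_1\ne0$.

It has no nonzero section of degree less than $2$. Its sections of degree $2$ are spanned by $s=(Y,-X,0,0)$ and by the relations $z=(z_i)$ among the $a_i$. The latter vanish on the fibre at $t$, so $\alpha_t(2)=1$.

Every $s+z$ is regular. Hence $q^\sharp(2)=1$, and by 2.2 the column $s+z$ extends to a resolution of a minimal family $\mathcal C_z$. We show that $\mathcal C_0$ and $\mathcal C_z$ are not joined by biliaisons of height zero when $z\neq0$.

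For a coherent sheaf $\mathcal F$, define
$$\Omega(\mathcal F)=\operatorname{Coker}\big(\operatorname{Ext}^1(\mathcal F,\mathcal O(-3))\otimes_A\mathcal O(3)\to\mathcal Ext^1(\mathcal F,\mathcal O)\big).$$
Suppose that $\mathcal F$ has a resolution $0\to\mathcal P\to\mathcal E\to\mathcal F\to0$, with $\mathcal P$ dissociated and $\mathcal E$ extraverted. Then $H^0\mathcal P^\vee(-3)$ surjects onto $\operatorname{Ext}^1(\mathcal F,\mathcal O(-3))$. It follows that
$$\Omega(\mathcal F)=\operatorname{Coker}\big(\mathcal E^\vee\to(\mathcal P_{\le2})^\vee\big).\tag{5}$$

Let $\mathcal C$ be a minimal family with resolution (1), and let $\mathcal Q$ be a flat surface containing it. The equation of $\mathcal Q$ lifts to a section of some degree $n$ of $\mathcal N\oplus\mathcal L$. We have $p_{\mathcal C}(j)=\alpha_t(j)$ for $j\le2$, and the equation is nonzero at $t$. So 1.5 forces $n\ge3$.

Adding this column to (1) gives a resolution of $\mathcal J_{\mathcal C/\mathcal Q}(h_0)$ with the same $\mathcal P_{\le2}$. By (5),
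$$\Omega(\mathcal J_{\mathcal C}(h_0))\simeq\Omega(\mathcal J_{\mathcal C/\mathcal Q}(h_0)).$$
This sheaf is therefore invariant under biliaisons of height zero between minimal families.

For $\mathcal C_z$, formula (5) gives $\mathcal O(2)/(X,Y,z_1,\dots,z_l)$. Its annihilator in $A$ is zero if and only if $z=0$. This completes the proof of 3.1. ∎

## 4. Construction of counterexamples over a non-primitive ring

**Theorem 4.1.** *Suppose that $A$ is not primitive, and let $b\ge1$. There is a nontrivial class of triads over $A$ with the following properties.*

*1) The least shift of a family in the class is $h_0+3b+2$.*

*2) The class contains minimal families of $3b+2$ different degrees.*

*3) The class contains a family of shift $h_0+4b+2$ that cannot be obtained from any family of smaller shift by ascending biliaisons and deformations.*

*The families in 2) and 3) are joined to one another by elementary biliaisons over $A$.*

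Choose a primitive polynomial $\varphi\in A[x]$ taking no unit value, and an integer $m>\deg\varphi$. Put
$$S=A[X,Y],\qquad\Phi=Y^m\varphi(X/Y)\in S_m .$$
The form $\Phi$ is primitive and divisible by $Y$. Let $\Delta$ be the line $X=Y=0$, and put
$$r=6b+3,\qquad c=m+r+1,\qquad I=(\Phi)+S_{\ge c},\qquad\mathfrak n=(X,Y)\subset S.$$
Multiplication by $\Phi$ is injective on every fibre. So $S/I$, like $S/\mathfrak n$, is projective of finite type over $A$.

### a) Construction of the class

Let $J\subset S$ be a homogeneous ideal with $S/J$ projective of finite type over $A$. Choose an exact sequence $0\to K\to D\to J\to0$ with $D$ graded free of finite rank. The module $K$ is flat over $A$, and its fibres are free over $k_t[X,Y]$. Hence it is projective over $S$. So $K$ and $D$ define dissociated sheaves $\mathcal K$ and $\mathcal D$ on $\mathbf P^3_A$.

Let $g_1,\dots,g_l$ be monomials in $Z,T$, among them a power of $Z$ and a power of $T$. The map $\mathcal D\oplus\bigoplus\mathcal O(-\deg g_i)\to\mathcal O$ is surjective. Its kernel $\mathcal N(J;g)$ is therefore extraverted, and $H^1_*\mathcal N(J;g)=R/(J,g_1,\dots,g_l)$.

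**Lemma 4.2.** *Projection gives an exact sequence*
$$0\to\mathcal K\to\mathcal N(J;g)\to\bigoplus_i\mathcal O(-\deg g_i),$$
*whose last arrow is surjective outside $\Delta$. The image of $H^0_*\mathcal N(J;g)$ contains $\bigoplus JR(-\deg g_i)$. The two are equal in all degrees below the least degree of a relation among the $g_i$.*

**Proof.** Outside $\Delta$ the map $\mathcal D\to\mathcal O$ is surjective, which gives the first assertion. The image on sections consists of the $(x_i)$ with $\sum x_ig_i\in JR$. Modulo $JR$, these are the relations among the $g_i$ over $(S/J)\otimes_AA[Z,T]$. By flatness they are generated by the relations over $A[Z,T]$. ∎

For a large integer $a$, put $g_i=Z^{(r-i)a}T^{(i-1)(a+1)}$ for $1\le i\le r$. Our class is that of
$$\mathcal N=\mathcal N(I;Z^a,T^{a+r+2})(a+m)\ \oplus\ \mathcal N(\mathfrak n;g_1,\dots,g_r)\big((r-1)a\big).$$
It is nontrivial, since $H^1_*\mathcal N\ne0$. Lemma 4.2 gives an exact sequence
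$$0\to\mathcal K\to\mathcal N\to\mathcal G=\mathcal O(m-r-2)\oplus\mathcal O(m)\oplus\bigoplus_{i=1}^r\mathcal O(1-i).\tag{6}$$
Outside $\Delta$ this is a short exact sequence of vector bundles. Denote the basis of $\mathcal G$, in the order written, by $e_{-1},e_0,e_1,\dots,e_r$. Put $\kappa=\operatorname{rk}\mathcal K$, so that $\rho=\kappa+r+2$.

After twisting, the relations among the monomials have degree at least $a+r+2-m$ in the first summand, and at least $a+1$ in the second. We take $a$ so large that both numbers exceed $r+1$ and that $\mathcal K=\mathcal K_{\le-1}$.

Let $F\subset H^0_*\mathcal G$ be the image of $H^0_*\mathcal N$. Then
$$F\supset IR\,e_{-1}\oplus IR\,e_0\oplus\bigoplus_{i=1}^r\mathfrak nR\,e_i,\qquad\text{with equality in degrees}\le r+1.\tag{7}$$
The generators of degree at most $r+2$ of the right-hand side are as follows.

| Degree | Generators |
|---|---|
| $0$ | $\Phi e_0$ |
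| $i$, for $1\le i\le r$ | $Xe_i,\ Ye_i$ |
| $r+1$ | $S_c\,e_0$ |
| $r+2$ | $\Phi e_{-1}$ |

**Lemma 4.3.** *We have $q^\sharp(n)=\mathcal K^\sharp(n)+\#\{j\in\{1,\dots,r,r+2\}: j\le n\}$.*

**Proof.** For $n<0$, the module $\Gamma_t[n]=H^0_*\mathcal K_{\le n,t}$ is free, and $\alpha_t(n)=\beta_t(n)=\mathcal K^\sharp(n)$.

For $n\ge0$, at a point outside $\Delta$, the sections of degree $n$ span the inverse image of the span of $F_n$. The table therefore gives:

- for $0\le n\le r$: $\alpha_t(n)=\kappa+n+1$ and $\beta_t(n)=\kappa+n$, the minimum being attained along every plane of $\Phi_t=0$;
- for $n=r+1$: $\alpha_t(n)=\beta_t(n)=\kappa+r+1$;
- for $n\ge r+2$: $\alpha_t(n)=\rho$ and $\beta_t(n)\ge\rho-1$.

Since $\beta_t(0)<\alpha_t(0)$, the second case of 1.4 applies for all $n\geq0$. The formula follows. ∎

### b) The obstruction

Call $\varepsilon_{\mathcal C}=q^\sharp-p_{\mathcal C}$ the *defect* of a family of the class. It is nonnegative by 1.5. By (3), the shift of $\mathcal C$ is $h_0+\sum_n\varepsilon_{\mathcal C}(n)$.

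**Proposition 4.4.** *Every family of the class satisfies*
$$\varepsilon_{\mathcal C}(n-1)+\varepsilon_{\mathcal C}(n)\ge1\qquad\text{for }1\le n\le r.$$

**Proof.** Suppose that both terms vanish. Take a resolution (1), and write $P_n\otimes\mathcal O(-n)$ and $L_n\otimes\mathcal O(-n)$ for the terms of index $n$ of $\mathcal P$ and $\mathcal L$. Then
$$\mathcal P^\sharp(n)=\kappa+n+\mathcal L^\sharp(n),\qquad\operatorname{rk}P_n=\operatorname{rk}L_n+1 .$$
Consider the composite
$$\mathcal P_{\le n}\xrightarrow{u}\mathcal N\oplus\mathcal L_{\le n}\longrightarrow\mathcal O(1-n)\oplus\big(L_n\otimes\mathcal O(-n)\big),\tag{8}$$
where the second arrow takes the $e_n$-coordinate and the term of index $n$. By (7), this composite kills $\mathcal P_{\le n-1}$ and is given by an $A$-linear map
$$\theta:P_n\to S_1\oplus L_n .$$

Fix $t$. Let $\ell$ be a linear factor of $\Phi_t$, and let $\eta$ be the generic point of the plane $\ell=0$. At $\eta$, the space $V_t(n)$ spans a subspace of dimension $\kappa+n+\mathcal L^\sharp(n)=\mathcal P^\sharp(n)$. Since $u$ is regular, this subspace is exactly the image of $\mathcal P_{\le n,t}|_\eta$. As $Xe_n$ and $Ye_n$ belong to $F_n$, the composite (8) is surjective at $\eta$.

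Evaluation of linear forms in $X,Y$ at $\eta$ has kernel spanned by $\ell$. Hence the map
$$P_n\otimes k_t\longrightarrow\big((S_1\otimes k_t)/k_t\ell\big)\oplus(L_n\otimes k_t)$$
induced by $\theta_t$ is surjective. It is then bijective, by dimension. In other words, $\theta_t$ is injective and its image does not contain $(\ell,0)$.

This holds for every $t$, so $\Lambda=\operatorname{Coker}\theta$ is an invertible $A$-module. Let $x,y\in\Lambda$ be the images of $X,Y$. For every linear factor $\ell$ of every $\Phi_t$, we have $\ell(x,y)\neq0$ in $\Lambda\otimes k_t$. Therefore $\Phi(x,y)$ generates $\Lambda^{\otimes m}$.

Since $Y$ divides $\Phi$, the element $y$ generates $\Lambda$. Write $x=\xi y$ with $\xi\in A$. Then $\varphi(\xi)$ is a unit, a contradiction. ∎

### c) Construction of the families

Put $\delta=YZ-X^2$, $f_0=\Phi X^2$, and $f_j=X^3$ for $j\ge1$. We build matrices with rows indexed by $-1,0,\dots,r$ out of three kinds of blocks:
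$$\begin{pmatrix}\Phi\\ Y^cZ-X^{c+1}\end{pmatrix},\qquad
\begin{pmatrix}f_j\\ \delta\end{pmatrix},\qquad
\begin{pmatrix}f_j&0\\ YZ&X^2\\ X&Y\end{pmatrix}.$$
The first is the *initial* block and occupies rows $-1,0$. The second is a *short* block and occupies rows $j,j+1$. The third is a *long* block and occupies rows $j,j+1,j+2$.

Start with the initial block. Append short or long blocks, each in new columns and each beginning on the last row of its predecessor, so as to end on row $r$. All other entries are zero. The result has $r+2$ rows and $r+1$ columns.

By (7), the columns belong to $F$. The initial column has degree $r+2$. The columns of a block beginning on row $j\geq0$ have degree $j+2$.

Call *upper minor* the minor obtained by deleting the last row, and *lower minor* the one obtained by deleting the first row. Each block has the following property:

> $(*)$ The upper minor is a primitive form of $S$. On no fibre is the lower minor divisible by a linear form in $X,Y$.

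Indeed, the upper minors are $\Phi$, $f_j$ and $f_jX^2$. The lower minors are $Y^cZ-X^{c+1}$, $YZ-X^2$ and $Y^2Z-X^3$.

Deleting the first or the last row of the whole matrix leaves a block triangular matrix. So its upper and lower minors are the products of those of the blocks, and it satisfies $(*)$ too. These two minors are then coprime on each fibre. The matrix thus defines a regular morphism $\mathcal P'\to\mathcal G$.

Fix once and for all a lift to $\mathcal N$ of each column used. By (6), the resulting morphism $\mathcal K\oplus\mathcal P'\to\mathcal N$ is regular. Moreover $\det\mathcal N\simeq\det\mathcal K\otimes\det\mathcal G$, since these line bundles agree on the line $Z=T=0$. So 0.3 yields a family $\mathcal C$ of the class.

Comparing the degrees of the columns with 4.3, we find that $\varepsilon_{\mathcal C}$ is the indicator function of the set
$$E=\{\,j+1:\ \text{a short or long block begins on row }j\,\}.\tag{9}$$

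**Lemma 4.5.** *All the families so constructed are joined by elementary biliaisons.*

**Proof.** It is enough to replace one long block by two short ones. On rows $j,j+1,j+2$, consider the columns
$$c_1=(f_j,YZ,X),\quad c_2=(0,X^2,Y),\quad c_3=(f_j,\delta,0),\quad c_4=(0,X^3,\delta).$$
The long block is $(c_1,c_2)$, and the two short blocks form $(c_3,c_4)$. The intermediate block $(c_1,c_4)$ has upper minor $f_jX^3$ and lower minor $Y^2Z^2-X^2YZ-X^4$. It satisfies $(*)$, so it also gives a family. The forms
$$\det(c_1,c_2,c_4)=f_jX^2(\delta-XY),\qquad\det(c_1,c_3,c_4)=f_jX^2(X^2-\delta)$$
are primitive.

For each of the two exchanges, the determinant required in 0.4 is, up to a unit, the product of one of these forms, the upper minors of the earlier blocks, and the lower minors of the later blocks. It is therefore primitive, and 0.4 applies. ∎

### d) Proof of Theorem 4.1

Apply 4.4 with $n=1,3,\dots,r$. Every family of the class has total defect at least $(r+1)/2=3b+2$. A matrix with $3b+1$ long blocks and one short block attains this bound, by (9). This proves 1).

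There are $3b+2$ positions for the short block. Moving it past the next long block increases one element of $E$ by $1$ and leaves the others unchanged. By (3), when the cardinality of $E$ is fixed, the degree equals a constant plus $\sum_{n\in E}n$. The degrees of these minimal families are therefore $3b+2$ consecutive integers. This proves 2).

For 3), take a long block followed by a short block, and repeat this pair $2b+1$ times. The resulting family $\mathcal C$ has
$$E=\{n:\ 1\le n\le r,\ n\not\equiv2 \pmod 3\}.$$
This set has $4b+2$ elements, so the shift of $\mathcal C$ is $h_0+4b+2$.

Suppose that $\mathcal C$ is obtained from $\mathcal C'$ by ascending biliaisons and deformations. By 0.2 we have $\varepsilon_{\mathcal C'}\le\varepsilon_{\mathcal C}$. Each $n\in E$ has a neighbour in $[1,r]$ congruent to $2$ modulo $3$, and $\varepsilon_{\mathcal C'}$ vanishes there. By 4.4, $\varepsilon_{\mathcal C'}(n)\ge1$. Thus $\varepsilon_{\mathcal C'}=\varepsilon_{\mathcal C}$, and the two shifts are equal.

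The last assertion of the theorem is 4.5. ∎

### e) Conclusion

**Theorem 4.6.** *Let $A$ be a nonzero noetherian ring with connected spectrum. The following conditions are equivalent, where ii) to v) are required for every nontrivial class of triads:*

*i) $A$ is primitive;*

*ii) the class contains a family of shift $h_0$;*

*iii) the minimal families all have the same degree;*

*iv) every family is obtained from a minimal family by ascending elementary biliaisons and deformations;*

*v) every family is obtained from a minimal family by elementary biliaisons of height one.*

*Moreover, one can always start from a prescribed minimal family and use only ascending elementary biliaisons if and only if $A$ is a primitive principal ideal domain.*

**Proof.** If $A$ is primitive, ii) to v) follow from 2.5. If it is not, 4.1 contradicts each of them. The last assertion follows from this equivalence and from 3.1. ∎

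**Remarks 4.7.**

1) Over the finite field $\mathbf F_Q$ one may take $\Phi=X^QY-XY^Q$. Theorem 4.1 then concerns ordinary curves in a single biliaison class. Their least shift exceeds the least shift over $\overline{\mathbf F}_Q$ by $3b+2$. More generally, for every local ring with finite residue field, the extension of the base allowed in [HMDP3] 3.14 cannot be avoided in [HMDP3] 3.11.

2) Over a non-primitive ring we have computed the least shift only for the classes above. For a general class we prove just the lower bound 2.6.

## Bibliographic references

[BBM] Ballico E., Bolondi G. and Migliore J., The Lazarsfeld–Rao problem for liaison classes of two-codimensional subschemes of $\mathbf P^n$, Amer. J. Math. 113 (1991), 117–128.

[E] Eisenbud D., Commutative algebra with a view toward algebraic geometry, Graduate Texts in Mathematics 150, Springer, 1995.

[H] Hartshorne R., On Rao's theorems and the Lazarsfeld–Rao property, Ann. Fac. Sci. Toulouse (6) 12 (2003), 375–393; arXiv:math/0302078.

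[HMDP1] Hartshorne R., Martin-Deschamps M. and Perrin D., Un théorème de Rao pour les familles de courbes gauches, J. Pure Appl. Algebra 155 (2001), 53–76; arXiv:alg-geom/9710017.

[HMDP2] Hartshorne R., Martin-Deschamps M. and Perrin D., Construction de familles minimales de courbes gauches, Pacific J. Math. 194 (2000), 97–116; arXiv:alg-geom/9711007.

[HMDP3] Hartshorne R., Martin-Deschamps M. and Perrin D., Triades et familles de courbes gauches, Math. Ann. 315 (1999), 397–468; arXiv:math/9803111.

[LR] Lazarsfeld R. and Rao A. P., Linkage of general curves of large degree, Lecture Notes in Math. 997, Springer, 1983, 267–289.

[MDP] Martin-Deschamps M. and Perrin D., Sur la classification des courbes gauches, Astérisque 184–185, 1990.

[MW] McDonald B. R. and Waterhouse W. C., Projective modules over rings with many units, Proc. Amer. Math. Soc. 83 (1981), 455–458.

[N] Nagata M., Local rings, Interscience, 1962.

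[S] Strano R., Biliaison classes of curves in $\mathbf P^3$, Proc. Amer. Math. Soc. 132 (2004), 649–658; arXiv:math/0203121.

[vdK] van der Kallen W., The $K_2$ of rings with many units, Ann. Sci. École Norm. Sup. (4) 10 (1977), 473–515.

Statement numbers in [H], [HMDP1] and [HMDP3] refer to the arXiv versions.
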